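\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Undecidability of Multiple Tiling with One Polyomino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can an algorithm tell whether a single simple polygon tiles the plane? Demaine and Langerman recently proved undecidability for one planar tile, but their tile has many components. We show that the problem is undecidable for a simple polygon as soon as every point is to be covered twice. More precisely, for every fixed $k\geq 2$, it is undecidable whether congruent copies of one simply connected polyomino form a $k$-fold tiling of the plane. If only translations are allowed, two simply connected polyominoes suffice. It follows that some simply connected polyomino has double tilings but no periodic one. The case $k=1$ of both problems remains open.
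\end{abstract}

\section{Introduction}

In this paper a \emph{polyomino} is a finite union of squares of a grid that is homeomorphic to a closed disc. Thus it is a simple polygon, with no holes and no cut points. A \emph{$k$-fold tiling} is a family of tiles that covers almost every point of the plane exactly $k$ times. Such tilings go back to Furtw\"angler; see \cite{Zong} for a survey.

\begin{Problem}[$k$-fold tiling of the plane with $c$ polyominoes]\label{pro_main}
Fix positive integers $k$ and $c$. Is there an algorithm that decides, for $c$ given polyominoes, whether their congruent copies form a $k$-fold tiling? Is there one if only translates may be used?
\end{Problem}

For ordinary tilings, the number of tiles needed for undecidability has fallen quickly. Yang and Zhang \cite{YZ} reached three connected tiles under translation in dimension four. Demaine and Langerman \cite{DL3} reached one connected tile in dimension three, using an encoding from \cite{OAI}. In the plane, Yang and Shen \cite{YS} obtained two tiles under translation, and Demaine and Langerman \cite{DL2} obtained one tile with rotations. The tiles in these two planar results are disconnected. For connected planar tiles, the best published numbers are five polyominoes under translation \cite{Kim} and two polygons with rotations \cite{Stade}. The case of one connected polyomino is singled out in \cite{DL2} as the main remaining problem.

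We do not settle Problem~\ref{pro_main} for $k=1$. For every other multiplicity we show that one polyomino is enough.

\begin{Theorem}[Undecidability with One Polyomino]\label{thm_one}
For every fixed $k\geq2$, it is undecidable whether congruent copies of a given polyomino form a $k$-fold tiling of the plane.
\end{Theorem}

The theorem holds for any set of allowed isometries that contains all orientation-preserving symmetries of the grid. In particular, reflections may be allowed or forbidden. It also makes no difference whether a copy may be repeated.

\begin{Corollary}\label{cor}
For every $k\geq 2$ there is a polyomino that has a $k$-fold tiling, but has no $k$-fold tiling invariant under a nonzero translation. Moreover, the least multiplicity of a tiling by congruent copies of a polyomino is not a computable function of the polyomino.
\end{Corollary}

We reach Theorem~\ref{thm_one} through the translational problem.

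\begin{Theorem}[Undecidability with Two Translated Polyominoes]\label{thm_two}
For every fixed $k\geq2$, it is undecidable whether translates of two given polyominoes form a $k$-fold tiling of the plane.
\end{Theorem}

Here the translations may be real or restricted to the grid, with or without repetition. On the grid and without repetition the number two is optimal. Indeed, a single tile that has such a $k$-fold tiling has a periodic one \cite[Theorem 1.9]{GT}, so the problem for one tile is decidable. Table~\ref{tab} gives the resulting picture.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
 & $k=1$ & every $k\geq 2$\\ \hline
one polyomino, translations & decidable \cite{BN} & decidable \cite{GT}\\
two polyominoes, translations & open & undecidable (Theorem~\ref{thm_two})\\
one polyomino, with rotations & open & undecidable (Theorem~\ref{thm_one})
\end{tabular}
\caption{Problem~\ref{pro_main} on the grid, without repeated copies.}\label{tab}
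\end{table}

Both proofs are reductions from the \emph{simultaneous tiling problem}. Write $\rho(x,y)=(-y,x)$, $e_1=(1,0)$ and $e_2=(0,1)$. A \emph{$v$-tromino} is a translate of $\{-v,0,v\}$. An instance consists of positive integers $M,d$ and a nonempty family $\mathcal R$ of nonempty subsets of $(\Z/M\Z)^2$ that is closed under $\rho$. The members of $\mathcal R$ are called \emph{tests}. A \emph{solution} is a set $E\subseteq\Z^2$ with the following properties.
\begin{itemize}
\item[(S1)] $E$ is invariant under $M\Z^2$.
\item[(S2)] For every $R\in\mathcal R$, the sets $E+r$ with $r\in R$ partition $\Z^2$.
\item[(S3)] $E$ can be partitioned into $de_1$-trominoes and $de_2$-trominoes.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 3.1, Definition 3.2 and Lemma 3.3]{DL2}}]\label{thm_sim}
It is undecidable whether an instance of the simultaneous tiling problem has a solution.
\end{Theorem}

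This result adapts the construction of \cite{YS}, which builds on \cite{MIT,OAI}. From \cite{YS,DL2} we also take the idea of forming a tile from three translates of one set that carries all the tests. Bumps and dents are a standard device, and corridors have been used to connect tiles in dimension three (see \cite{DL3}).

Three difficulties are particular to our setting. First, each part of the tile is repeated once for every point of a test, and all the repeated corridors must form a disc in the plane. Second, in a multiple tiling a bump need not enter a dent, since it can be compensated by parts of many other tiles. Third, the reduction in \cite{DL2} uses a set with quarter-turn symmetry, which is awkward to connect without creating holes. We use an asymmetric tile instead, and place two copies of it on each tromino.

Section~\ref{sec_two} proves Theorem~\ref{thm_two}. Section~\ref{sec_one} modifies the construction to prove Theorem~\ref{thm_one} and Corollary~\ref{cor}. Section~\ref{sec_end} discusses what is left.

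\section{Undecidability of Tiling by Translations}\label{sec_two}

Fix $k\geq2$ and an instance $(M,d,\mathcal R)$. We may assume that all tests have the same size $n$, because otherwise (S2) is impossible. Choose a prime $s>\max(n,|\mathcal R|)$ and put
\[
m=ns,\qquad K=10(M+k),\qquad h=(2m+5)K,\qquad G=100h,
\]
\[
J_1=s(2h+1),\qquad J=J_1+2G(m+2)+2M+3,\qquad N=12J,\qquad \delta=1/N.
\]
We write $t_x$ for translation by $x$. Identities between functions on the plane are meant almost everywhere. We use repeatedly that two polygonal discs meeting in exactly one boundary arc form a disc.

The following observation lets us make the trominoes as long as we wish.

\begin{Fact}\label{fct_steps}
Let $v,v'\in\Z^2$ be linearly independent, with $v\equiv de_1$ and $v'\equiv de_2 \pmod M$. A set $E$ satisfying (S1) satisfies (S3) if and only if it can be partitioned into $v$-trominoes and $v'$-trominoes.
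\end{Fact}

\begin{proof}
Every tromino lies in one coset of $\Z v+\Z v'$. So the partition exists if and only if, for every $z\in\Z^2$, the set $\{(i,j):z+iv+jv'\in E\}$ can be partitioned into $e_1$- and $e_2$-trominoes. This set depends only on $v$ and $v'$ modulo $M$.
\end{proof}

\subsection{Building Blocks}

A \emph{cell} is a square of the grid $\delta\Z^2$. A \emph{horizontal bar} is a rectangle $[x,x+1]\times[j\delta,(j+1)\delta]$ made of cells, and its \emph{index} is $j\bmod N$. Vertical bars and their indices are defined by exchanging the coordinates. The $\Z^2$-translates of a horizontal bar cover all rows of its index exactly once, whatever the value of $x$. Thus bars can be slid along their length without changing the multiplicity of the covering.

A \emph{band} is a sequence of horizontal bars, each lying in the row directly below the previous one and shifted east by an amount between $1/3$ and $2/3$. It is a disc, and its indices are consecutive. Our bands have indices in $[J_1,J)$. Each therefore lies at heights in $(y,y+1/12]$ for some integer $y$, which we call its \emph{level}. The horizontal length of a band with $2G$ bars can be any multiple of $\delta$ between $70h$ and $130h$. Its two \emph{halves}, with $G$ bars each, have length less than $67h$ and meet in a segment.

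For $\tau=0,\dots,s-1$, the \emph{spine} $S_\tau$ is the union of the vertical bars
\[
[j\delta,(j+1)\delta]\times[i/2,\,i/2+1],\qquad j=\tau(2h+1)+i,\quad 0\leq i\leq 2h.
\]
It is a disc inside $[0,1/12]\times[0,h+1]$. Together the spines use each of the indices $0,\dots,J_1-1$ once. The two sides of a spine are straight between consecutive multiples of $1/2$. Hence a band that starts on its east side, or stops on its west side, meets it in just one end of a bar.

The last building blocks are $2s+3$ \emph{keys}. Take pairwise disjoint sets $I_1,\dots,I_{2s+3}$ of $300k$ positive integers each, and let
\[
\kappa_q=\eta\cdot\bigcup_{i\in I_q}\,[3^{3i},3^{3i+1}]\times[0,3^{3i+2}].
\]
Here $\delta/\eta$ is an even integer, so large that all keys lie within distance $\delta/10$ of the origin. The \emph{corners} of $\kappa_q$ are the corners of its rectangles. Its \emph{marked corners} are the points $z_i=\eta(3^{3i},3^{3i+2})$ with $i\in I_q$.

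\begin{Fact}\label{fct_key}
Let $f$ be an isometry that takes axis-parallel lines to axis-parallel lines. If three marked corners of $\kappa_q$ are corners of $f\kappa_{q'}$, then $q'=q$ and $f$ is the identity.
\end{Fact}

\begin{proof}
A positive integer is a difference of two elements of $\{0,1,3,9,\dots\}$ in at most one way. In units of $\eta$, the abscissae of corners are powers of $3$ with exponent $0$ or $1$ modulo $3$. The nonzero ordinates have exponent $2$ modulo $3$.

Suppose that $f$ maps two corners of $\kappa_{q'}$ to $z_i$ and $z_l$, where $i\neq l$. The map $f$ preserves the absolute values of the two coordinate differences, up to their order. So these two corners have abscissae $3^{3i},3^{3l}$ and ordinates $3^{3i+2},3^{3l+2}$. They are therefore $z_i$ and $z_l$, and $q'=q$. Thus $f$ preserves every pair among the three marked corners, and so it fixes each of them. The coordinates of $z_i-z_l$ have distinct nonzero absolute values, so $f$ is the identity.
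\end{proof}

Let $\varepsilon$ be a side of a cell. Let $f$ be an isometry taking the origin to the midpoint of $\varepsilon$ and the $x$-axis to the line through $\varepsilon$. If $f\kappa_q$ lies outside the cell, we may add it as a \emph{bump} $(q,f)$. If it lies inside, we may remove it as a \emph{dent} $(q,f)$. A \emph{keyed shape} is obtained from a finite union of cells by giving each side of each cell at most one bump or dent, where every bump either points into an unused cell or exactly fills a dent. Its indicator function is the sum of those of its cells and bumps, minus those of its dents. In its image under an isometry $g$, the bump or dent $(q,f)$ becomes $(q,gf)$.

\begin{Lemma}\label{lem_match}
Suppose that congruent copies of finitely many keyed shapes, all with axis-parallel sides, form a $j$-fold tiling with $j\leq k$. Then for every $(q,f)$, the number of bumps $(q,f)$ in the tiling equals the number of dents $(q,f)$.
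\end{Lemma}

\begin{proof}
The tiling is locally finite, by comparison of areas. The distributional derivative $\partial_x\partial_y$ of the indicator function of an axis-parallel rectangle consists of masses $\pm1$ at its four corners. Apply it to the tiling identity. At every point, the masses contributed by cells, bumps and dents add up to zero.

Suppose that the two numbers differ for $(q,f)$. Then each of the $300k$ points $f(z_i)$, $i\in I_q$, receives a nonzero total mass from the bumps and dents $(q,f)$. So it is also a corner of a cell of some copy, or of a bump or dent $(q',f')\neq(q,f)$ carried by a cell of some copy.

The centre of any such cell is within $\delta$ of $f(0)$. The concentric square of side $\delta/2$ belongs to the copy and lies within $1.4\delta$ of $f(0)$. These squares cover almost every point at most $k$ times. Hence, counted over all copies, there are at most $4\pi(1.4)^2k<25k$ such cells. A cell has at most one of the points $f(z_i)$ as a corner. By Fact~\ref{fct_key}, each of its at most four bumps and dents, other than $(q,f)$, accounts for at most two more. This accounts for fewer than $225k$ points, a contradiction.
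\end{proof}

We use keys in the following way. Let $\varepsilon$ be a side of a cell on the boundary of a shape $U$. Let $\gamma$ be an isometry such that $\gamma\varepsilon$ is another such side, and such that $\gamma$ takes the outward normal at $\varepsilon$ to the inward normal at $\gamma\varepsilon$. To put the \emph{lock} $(\varepsilon,\gamma)$ on $U$, we choose an unused number $q$, add a bump $(q,f)$ at $\varepsilon$, and cut the dent $(q,\gamma f)$ at $\gamma\varepsilon$.

Suppose that a tiling as in Lemma~\ref{lem_match} contains the locked shape $U$ exactly $\mu(g)$ times in position $g$, and that the key $\kappa_q$ occurs only on these copies. There are $\mu(g\gamma)$ bumps and $\mu(g)$ dents $(q,g\gamma f)$. Therefore
\begin{equation}\label{eq_lock}
\mu(g\gamma)=\mu(g)\qquad\text{for every isometry } g.
\end{equation}
Conversely, in any locally finite family of copies satisfying \eqref{eq_lock}, the bumps and dents of this lock cancel.

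\subsection{The Set of Two Tiles}

We build $s$ \emph{pieces} $P_0,\dots,P_{s-1}$, and then string $n$ translates of each into a chain called the \emph{arm}. Assign a test $R_\tau$ to each \emph{type} $\tau\in\{0,\dots,s-1\}$, so that every test is used. The order of the types along the arm is
\[
\tau_{(b-1)s+i}=bi \bmod s\quad(1\leq b\leq n,\ 0\leq i<s),\qquad \tau_m=\tau_0=0.
\]
Every type occurs $n$ times among $\tau_0,\dots,\tau_{m-1}$. Also, \emph{the $m$ ordered pairs $(\tau_{l-1},\tau_l)$ are distinct}, because $(bi,b(i+1))\bmod s$ determines $b$ and $i$.

Let $Q=\{0,\dots,M-1\}^2$. For $0\leq l<m$ choose $p_l\in(lG,0)+Q$ so that, for each $\tau$, the points $p_l$ with $\tau_l=\tau$ reduce modulo $M$ to the $n$ elements of $R_\tau$. Choose also $p_m\in(mG,0)+Q$ and $p'_m\in(mG,K)+Q$ so that
\[
v=p_m-p_0\equiv de_1,\qquad v'=p'_m-p_0\equiv de_2\pmod M.
\]
These vectors are linearly independent, since their determinant is at least $(mG-M)(K-M)-M(mG+M)>0$.

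The piece $P_\tau$ consists of the spine $S_\tau$ and the parts attached to it below. The bands in this list have $J-J_1$ bars in total. We allot their indices so that each of $J_1,\dots,J-1$ is used once.

\begin{itemize}
\item \textbf{Teeth.} For $1\leq l\leq m$, \emph{link} $l$ is a band with $2G$ bars at level $2lK$, running from the east side of $S_{\tau_{l-1}}+p_{l-1}$ to the west side of $S_{\tau_l}+p_l$. Its west half, translated by $-p_{l-1}$, is an \emph{east tooth} of $P_{\tau_{l-1}}$. Its east half, translated by $-p_l$, is a \emph{west tooth} of $P_{\tau_l}$. Link $m+1$ has $2G$ bars and runs at level $2(m+1)K$ from $S_{\tau_{m-1}}+p_{m-1}$ to $S_0+p'_m$. It gives an east tooth of $P_{\tau_{m-1}}$ and a west tooth of $P_0$ in the same way.

\item \textbf{Clock.} Three bands $C_1,C_2,C_3$ start on the east side of $S_0$, at levels $2M+2$, $M+2$ and $2$. The bands $C_1$ and $C_3$ are single bars. The band $C_2$ has $2M+1$ bars and all its shifts are $1/2$. From the bar $C_1$ down to the bar $C_3$, the indices decrease by one at each step.

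\item \textbf{Handle.} A band with $2G$ bars at level $(2m+4)K$ stops on the west side of $S_0$. Its first bar is $B=[x_0,x_0+1]\times[y_0-\delta,y_0]$, where $x_0\in(-80h-1,-80h]$ is chosen with $x_0\equiv y_0\pmod 1$. The handle will be needed in Section~\ref{sec_one}.

\item \textbf{Ballast.} The piece $P_0$ also contains the rectangles
\[
Z_1=[J_1\delta-1,0]\times[0,1],\qquad Z_2=[J_1\delta-2,J_1\delta-1]\times[J\delta-k+1,J_1\delta].
\]
The first meets $S_0$ in a segment, and the second meets the first in a segment.
\end{itemize}

Bands on the same side of a spine have different levels, and all lie above the ballast. So every piece is a disc.

The spines and $Z_1$ consist of $N$ vertical bars, one of each index. The bands and $Z_2$ consist of $(k-1)N$ horizontal bars, with $k-1$ of each index. Hence
\begin{equation}\label{eq_level}
\sum_{\tau}\sum_{x\in\Z^2}\one_{P_\tau+x}=k.
\end{equation}

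The arm is $A=\bigcup_{l=0}^{m-1}(P_{\tau_l}+p_l)$. Each translate of a piece carries the teeth made for all the other translates of that piece. We must check that these spare teeth touch nothing.

\begin{Lemma}\label{lem_chain}
Let $w\in\{v,v'\}$, and order the $3m$ pieces of $A-w$, $A$ and $A+w$ from west to east. Consecutive pieces meet in exactly one boundary segment, and all other pairs are disjoint. In particular, the union of the three arms is a disc.
\end{Lemma}

\begin{proof}
Call $p$ the anchor of $P_\tau+p$. A piece extends at most $81h$ to the west and $68h$ to the east of its anchor. Its spine, clock and ballast stay within horizontal distance $h$ of the anchor. Consecutive anchors are at least $99h$ apart horizontally. So only consecutive pieces can meet, and only where an east tooth of the first meets a west tooth or the handle of the second.

Translate so that the first of these two pieces belongs to $A$. If it has an east tooth coming from link $l$, the level of this tooth is within $M$ of $2lK$.

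Suppose that the second piece belongs to $A$ or $A+v$. A west tooth coming from link $l\leq m$ has level within $M$ of $2lK$. The west tooth from link $m+1$ and the handle, if present, have levels within $M$ of $(2m+1)K$ and $(2m+4)K$. As $K>10M$, only the two halves of one link $l\leq m$ can meet. Both halves are present exactly when the pair of types is $(\tau_{l-1},\tau_l)$. These pairs are distinct, so this holds for exactly one $l$, and the anchors are then $p_{l-1}$ and $p_l$. The two halves are in their original positions and meet in a segment.

If the second piece belongs to $A+v'$, the estimates for its levels increase by $K$. Now only the two halves of link $m+1$ can meet, and again they are in their original positions.
\end{proof}

We now add the locks. Each piece $P_\tau$ receives two \emph{piece locks}:
\begin{itemize}
\item the west end of the second bar of one of its east teeth, with $\gamma=t_{e_1}$;
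\item the lower end of the second bar ($i=1$) of its spine, with $\gamma=t_{e_2}$.
\end{itemize}
In both cases the dent is at the opposite end of the same bar. Call the result $\hat P_\tau$. The identity \eqref{eq_level} remains true with $\hat P_\tau$ in place of $P_\tau$.

Replace every piece of $A$ by its locked version. Then add two \emph{arm locks}, on the clock of the first piece only. In coordinates relative to $p_0$, they are:
\begin{itemize}
\item the part of the lower side of $C_1$ over $[\frac12,\frac12+\delta]$, with $\gamma=t_{(0,-M)}$;
\item the part of the lower side of the last bar of $C_2$ over $[M+\frac12,M+\frac12+\delta]$, with $\gamma=t_{(-M,-M)}$.
\end{itemize}
By the choice of indices, the two dents are in the upper sides of the first bar of $C_2$ and of $C_3$. The two translations generate $M\Z^2$. Call the locked arm $\hat A$. Our tiles are
\[
T_1=(\hat A-v)\cup\hat A\cup(\hat A+v),\qquad T_2=(\hat A-v')\cup\hat A\cup(\hat A+v').
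\]
Every bump and dent sits on a side that faces an unused cell. Adding or removing their small rectangles keeps the discs of Lemma~\ref{lem_chain} discs. So $T_1$ and $T_2$ are polyominoes on the grid $\eta\Z^2$, and they are computable from the instance.

\subsection{Tiling Pattern and Proof of Theorem \ref{thm_two}}

\begin{proof}[Proof of Theorem \ref{thm_two}]
By Theorem~\ref{thm_sim}, it is enough to show that translates of $T_1$ and $T_2$ form a $k$-fold tiling if and only if the instance has a solution.

\begin{itemize}
\item (\textbf{A solution gives a tiling.}) Let $E$ be a solution, and partition it as in Fact~\ref{fct_steps}. Place $T_1$ at the centre of each $v$-tromino and $T_2$ at the centre of each $v'$-tromino. This puts one arm at each point of $E$. The arm locks cancel by (S1). By (S2), each piece $\hat P_\tau$ occurs once at each point of $\Z^2$. The multiplicity is $k$ by \eqref{eq_level}.

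\item (\textbf{The locks force periodicity.}) Conversely, take a $k$-fold tiling by real translates, with repetition allowed. Let $\mu(x)$ count its arms $\hat A+x$. The number of its pieces $\hat P_\tau+x$ is
\[
\mu_\tau(x)=\sum_{0\leq l<m,\ \tau_l=\tau}\mu(x-p_l).
\]
By \eqref{eq_lock}, the function $\mu$ is $M\Z^2$-periodic and every $\mu_\tau$ is $\Z^2$-periodic. In particular the arm locks cancel, and
\[
\sum_\tau\sum_{x}\mu_\tau(x)\,\one_{\hat P_\tau+x}=k.
\]

\item (\textbf{Each piece occurs once at each lattice point.}) Translate the tiling so that $\mu(0)\geq1$. Then each $\mu_\tau$ is positive at some point of $\Z^2$, and hence at all of them. By \eqref{eq_level}, these pieces already cover the plane $k$ times. So $\mu_\tau=\one_{\Z^2}$ for every $\tau$.

\item (\textbf{The arms form a solution.}) It follows that $\mu=\one_E$ for a set $E\subseteq\Z^2$. The periodicity of $\mu$ is (S1), and the equations $\mu_\tau=\one_{\Z^2}$ are (S2). The tiles divide $E$ into $v$- and $v'$-trominoes, so (S3) holds by Fact~\ref{fct_steps}.
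\end{itemize}
The tiling in the first step uses only grid translations and repeats no tile. Thus the equivalence holds in all the stated versions of the problem.
\end{proof}

\section{Undecidability of Tiling by Congruent Copies}\label{sec_one}

Let $\Gamma$ be the group generated by $\rho$ and the translations in $\Z^2$. In this section $\Gamma$ takes over the role of $\Z^2$. Each point of $E$ will carry four arms, one in each orientation, and a tile will supply two of them.

\subsection{Building Blocks}

We keep the spines, teeth, clock and handle. Their bars use each of the indices $0,\dots,J-1$ once. We change the ballast and add one lock.

Put $a=\lfloor k/2\rfloor$ and $u=\lceil a/2\rceil-1$. If $k$ is odd, attach the square $[0,\frac12]\times[-\frac12,0]$ to the lower end of $S_0$. Then, for every $k$, attach the rectangle
\[
[-1,0]\times[J\delta-u,\ a/2-u].
\]
Its upper side is at height $1/2$ or $1$, and it meets the rest of $P_0$ in one segment. These parts replace $Z_1$ and $Z_2$. The pieces are still discs, and Lemma~\ref{lem_chain} holds with the same proof.

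\begin{Fact}\label{fct_level}
The new pieces satisfy $\sum_\tau\sum_{g\in\Gamma}\one_{g\hat P_\tau}=k$.
\end{Fact}

\begin{proof}
The piece locks cancel, so we ignore them. The $\Gamma$-images of a bar of index $j$, horizontal or vertical, cover once the rows of index $j$, the rows of index $-1-j$, and the columns of these two indices. With the new rectangle, the indices of our bars run through $0,1,\dots,aN/2-1$, taken modulo $N$. The numbers $j$ and $-1-j$ then run through $aN$ consecutive integers. Hence every row and every column is covered $a$ times, which gives multiplicity $2a$. The $\Gamma$-images of the square cover the plane once.
\end{proof}

Write the first bar of the handle of the first piece of $A$ as
\[
B+p_0=[x_1,x_1+1]\times[y_1-\delta,y_1],
\]
and let $\varepsilon_0$ be its west end. Then $\rho\varepsilon_0=[-y_1,-y_1+\delta]\times\{x_1\}$. Since $x_1\equiv y_1\pmod 1$ and the bar has length $1$, some integer translate of $\rho\varepsilon_0$ lies in the upper side of this bar. So there is $\sigma\in\Gamma$, with linear part $\rho$, such that $\sigma\varepsilon_0$ lies in that side. The map $\sigma$ is a quarter-turn about some point, and $\sigma^4$ is the identity.

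As $\rho$ turns west into south, $(\varepsilon_0,\sigma)$ is a valid lock. We add it as a third arm lock. From now on $A$ and $\hat A$ denote the modified arm without and with its locks.

\subsection{The Tile}

Our tile consists of a horizontal chain of three arms, with a rotated arm standing on each of them:
\[
T=\bigcup_{i=-1}^{1}\big((\hat A\cup\sigma\hat A)+iv\big).
\]

\begin{Lemma}\label{lem_disc}
The six arms have disjoint interiors, and $T$ is a polyomino.
\end{Lemma}

\begin{proof}
First ignore the locks. The chain $L=(A-v)\cup A\cup(A+v)$ is a disc by Lemma~\ref{lem_chain}, and it lies at heights between $-h$ and $2h$.

The arm $A$ lies in the half-plane $x\geq x_1$, and it meets the line $x=x_1$ only in $\varepsilon_0$. Apart from its first handle, it lies in $x\geq x_1+12h$. Therefore $\sigma A$ lies in $y\geq y_1$ and meets the line $y=y_1$ only in $\sigma\varepsilon_0$. Apart from the image of that handle, it lies above all of $L$.

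The image of the handle lies in the strip $x_1-1\leq x\leq x_1+2$. In this strip $L$ contains only part of the same handle, unrotated, and parts of teeth at lower levels. None of these rises above $y_1$. Hence $\sigma A\cap L=\sigma\varepsilon_0$. The same argument applies to $\sigma A\pm v$. The three rotated arms are pairwise disjoint, because their width is at most $3h$. So the six arms form a disc.

Now restore the locks. At each of the three segments $\sigma\varepsilon_0+iv$, the bump of the rotated arm exactly fills the dent of the unrotated arm. All other bumps and dents sit on sides that face unused cells. Thus $T$ is a keyed shape and a disc, and it is a union of squares of the grid $\eta\Z^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_one}}

\begin{proof}[Proof of Theorem \ref{thm_one}]
We prove two statements. If the instance has a solution, then $T$ has a $k$-fold tiling using only motions in $\Gamma$. If $T$ has a tiling of any multiplicity at most $k$ using arbitrary isometries, then the multiplicity is $k$ and the instance has a solution. Together with Theorem~\ref{thm_sim}, these give the result.

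\begin{itemize}
\item (\textbf{A solution gives a tiling.}) We have $\rho v\equiv de_2\pmod M$. By Fact~\ref{fct_steps}, a solution $E$ can be partitioned into $v$- and $\rho v$-trominoes. For a $v$-tromino with centre $x$, place $T+x$ and $\sigma^2T+x$. For a $\rho v$-tromino with centre $x$, place $\sigma T+x$ and $\sigma^3T+x$. Since
\[
\sigma^bT=\bigcup_{i=-1}^1\big((\sigma^b\hat A\cup\sigma^{b+1}\hat A)+i\rho^bv\big),
\]
the positions of the arms are the motions $t_x\sigma^b$ with $x\in E$ and $0\leq b\leq 3$, each taken once. This set is invariant under right multiplication by $\sigma$ and by translations in $M\Z^2$. So all three arm locks cancel.

The pieces of type $\tau$ have positions $t_x\sigma^bt_{p_l}=t_{x+\rho^bp_l}\sigma^b$, where $\tau_l=\tau$. As $\rho^bR_\tau$ is a test, (S2) shows that these run through $\Gamma$ once. The multiplicity is $k$ by Fact~\ref{fct_level}.

\item (\textbf{Tiles with parallel sides tile by themselves.}) Conversely, take a tiling of multiplicity at most $k$ by congruent copies of $T$. For each copy choose an isometry that carries $T$ onto it. This assigns positions to all arms and pieces. Apply a global isometry so that one arm has the identity as its position.

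Let $F$ be the sum of the indicator functions of the copies with axis-parallel sides. It can jump only across horizontal and vertical segments. The boundaries of the remaining copies meet these segments in a discrete set, and the total multiplicity is constant. So $F$ has no jumps, and the axis-parallel copies form a $j$-fold tiling for some $1\leq j\leq k$.

\item (\textbf{All positions lie in $\Gamma$.}) In this $j$-fold tiling, let $\mu(g)$ count the arms in position $g$, and let $\mu_\tau(g)$ count the pieces of type $\tau$ in position $g$. By \eqref{eq_lock}, $\mu$ is invariant under right multiplication by $\sigma$ and by translations in $M\Z^2$. Likewise $\mu_\tau$ is invariant under right multiplication by translations in $\Z^2$.

In particular $\mu(\sigma^b)\geq1$ for all $b$. So $\mu_\tau(\sigma^bt_{p_l})\geq1$ whenever $\tau_l=\tau$, and hence $\mu_\tau\geq1$ on all of $\Gamma$. The arm locks cancel, which gives
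\[
j=\sum_\tau\sum_g\mu_\tau(g)\,\one_{g\hat P_\tau}\ \geq\ \sum_\tau\sum_{g\in\Gamma}\one_{g\hat P_\tau}=k.
\]
Therefore $j=k$, there are no other copies, and $\mu_\tau=\one_\Gamma$ for every $\tau$. The positions of all arms and tiles lie in $\Gamma$, and none occurs twice. No copy is repeated as a set either, since we could have chosen the same isometry for both occurrences.

\item (\textbf{The unrotated arms form a solution.}) Let $E=\{x\in\Z^2:\mu(t_x)=1\}$. The invariance of $\mu$ gives (S1). A piece is unrotated exactly when its arm is. So for all $\tau$ and all $x\in\Z^2$,
\[
\sum_{0\leq l<m,\ \tau_l=\tau}\one_E(x-p_l)=\mu_\tau(t_x)=1,
\]
which is (S2).

A tile in position $g$ has arms in positions $gt_{iv}$ and $gt_{iv}\sigma$, for $i=-1,0,1$. If the linear part of $g$ is the identity, the unrotated arms of this tile form a $v$-tromino. If it is $\rho^{-1}$, they form a $\rho v$-tromino. Otherwise the tile has no unrotated arm. These trominoes partition $E$, and Fact~\ref{fct_steps} gives (S3).
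\end{itemize}
Both statements are proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have seen that every $k$-fold tiling by one of our tiles $T$ lies on the grid, after a global isometry. The $k$-fold grid tilings by $T$ form a two-dimensional shift of finite type. By the pigeonhole principle applied to strips, such a shift has a doubly periodic point whenever it has a point with a nonzero period.

Suppose that each of our tiles with a $k$-fold tiling had one with a nonzero period. We could then search in parallel for a doubly periodic grid tiling and for a square of the grid that cannot be covered exactly $k$ times. By compactness one of the searches would stop. This would decide the simultaneous tiling problem, contrary to Theorem~\ref{thm_sim}.

For the second assertion, every polyomino has a multiple tiling, formed by all its grid translates. The tile built for $k=2$ has no $1$-fold tiling. So its least multiplicity is $2$ exactly when the instance has a solution.
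\end{proof}

\section{Conclusion}\label{sec_end}

At every multiplicity $k\geq2$, requiring the tiles to be discs does not increase the number of tiles needed for undecidability: one suffices with rotations, and two suffice without them. What remains of Problem~\ref{pro_main} for these numbers of tiles is the classical case.

\begin{Problem}[Problem \ref{pro_main} with $k=1$]
Is it decidable whether one polyomino tiles the plane by congruent copies? Is it decidable whether two polyominoes tile the plane by translations?
\end{Problem}

Our construction does not extend to this case, because its horizontal and vertical bars must cross. These crossings are what allow every tile to be locked to arbitrarily many others. In an ordinary tiling by finitely many shapes of polyominoes, Euler's formula limits the average number of edge neighbours to six. A proof of undecidability for $k=1$ would have to work within that limit.

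\begin{thebibliography}{99}
\bibitem{BN} D. Beauquier and M. Nivat, On translating one polyomino to tile the plane, \emph{Discrete Comput. Geom.} 6 (1991), 575--592.
\bibitem{DL3} E. D. Demaine and S. Langerman, Tiling 3D space by (translates of) a single polycube is undecidable, arXiv:2610.12392.
\bibitem{DL2} E. D. Demaine and S. Langerman, Tiling the plane by a single disconnected polyomino is undecidable, arXiv:2612.35666.
\bibitem{GT} R. Greenfeld and T. Tao, Some variants of the periodic tiling conjecture, arXiv preprint, 2025.
\bibitem{Kim} Y. Kim, Undecidability of tiling the plane with a set of 5 polyominoes, arXiv preprint, 2025.
\bibitem{MIT} MIT--ULB CompGeom Group, Undecidability of tiling with a tromino, arXiv preprint, 2025.
\bibitem{OAI} OpenAI, A translational tile with no fully periodic tiling in dimension three, preprint, 2026.
\bibitem{Stade} J. Stade, Two tiling is undecidable, arXiv preprint, 2025.
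\bibitem{YS} C. Yang and J. Shen, Undecidability of tiling the plane by translations of two tiles, arXiv:2612.28486.
\bibitem{YZ} C. Yang and Z. Zhang, Undecidability of translational tiling with three tiles, arXiv preprint, 2024.
\bibitem{Zong} C. Zong, Can you pave the plane nicely with identical tiles, arXiv:1803.06610.
\end{thebibliography}

\end{document}
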